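\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title[Exact speed of convergence to equilibrium]{Exact speed of convergence to equilibrium for particles interacting through an energy tank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Young proved that $m$ particles exchanging energy with a common tank, at rates equal to the square roots of their energies, approach equilibrium faster than $t^{-2+\varepsilon}$. We show that from every initial state the total variation distance is asymptotic to $2m(2m-1)/(\bar E t^{2})$, where $\bar E$ is the total energy, and we characterize the initial distributions for which it is $O(t^{-2})$. Our main result approximates the law at time $t$ with an error controlled uniformly in $m$. It implies that large systems mix on the time scale $\sqrt m$, with an explicit limit profile and no cutoff.
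\end{abstract}

\maketitle

This paper is about particle systems whose relaxation is limited by their slowest members. When the rate at which a particle interacts is proportional to its speed, a particle that is nearly at rest is cut off from the others for a long time, and convergence to equilibrium is only polynomial. We ask for the exact form of this convergence, and for its dependence on the number of particles.

We study the model of Li and Young \cite{LY}, a stochastic version of a gas colliding with a rotating disk. For a fixed number $m$ of particles, they proved that the distance to equilibrium is $o(t^{-2+\gamma})$ for every $\gamma>0$, and that some initial distributions converge no faster than $t^{-2}$. The same mechanism was later analyzed for a chain coupled to heat baths \cite{Li}, and it is familiar from collisionless gases \cite{AG,BF}. To our knowledge, the bound of \cite{LY} has remained the best one for this model, and no estimate has been available as $m\to\infty$.

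We prove that the law at time $t$ is close to an explicit measure, namely equilibrium conditioned on every particle having interacted during the last $t$ units of time. For fixed $m$ the error is $O(t^{-3+\gamma})$. This gives the rate $t^{-2}$ together with its constant. We then show that the approximation holds uniformly in $m$. At unit energy per particle, the distance to equilibrium is of order $m/t^2$, apart from a term due to particles that are slow initially.

The main ideas are as follows. For fixed $m$ we combine reversibility with a Lyapunov function more singular than that of \cite{LY}. This argument rests on a Doeblin condition, which is of no use for large $m$. There we first show that the relative entropy is at most about $m/t^2$. The entropy production must then be small, and this forces the fast particles to be in equilibrium given the slow ones. Finally, we show that the slow particles evolve almost independently.

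\medskip\noindent{\it Related work and borrowed ideas.}
That long excursions determine the leading term of a polynomial rate is a principle from renewal theory; see \cite{Sar}. Our entropy inequality adapts Villani's heat flow argument for Kac's model \cite{V}. Its linearization is a uniform spectral gap of the kind proved in \cite{CCL,Sas}. The use of entropy production to replace a law by a conditional equilibrium comes from hydrodynamic limits \cite{GPV}, and the use of regularity to compare entropies with Dirichlet forms is in the spirit of \cite{STY}. Our results contrast with those for Kac's walk, which has constant rates and exhibits cutoff from a coordinate vector \cite{JM}.

\medskip\noindent{\it Organization of this paper:}
The model and results are in Section 1. Section 2 treats fixed $m$. Sections 3--5 contain the estimates that are uniform in $m$, and Section 6 completes the proofs.

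\section{Model and results}

\subsection{Description of stochastic model}
A state is a point $\x=(x^1,\dots,x^m,y)$ of the open simplex $\mathbf\Delta=\{x^i,y>0,\ y+\sum x^i=\bar E\}$. Here $x^i$ is the energy of particle $i$, and $y$, also written $x^0$, is that of the tank. The clock of particle $i$ rings at rate $v_i=\sqrt{x^i}$. When it does, $(x^i,y)$ is replaced by
\[
\big(y+(1-u^2)x^i,\ u^2x^i\big),\qquad u\text{ uniform on }(0,1).
\]
We write $\x_t$ for the process and $P^t$ for its transition kernel. The unique invariant probability $\pi$ has density proportional to $y^{-1/2}$ \cite{LY}.

Multiplying all energies by $\lambda$ multiplies all rates by $\sqrt\lambda$. {\it We therefore assume throughout that $\bar E=m$.} For general $\bar E$, rescale the state and replace $t$ by $t\sqrt{\bar E/m}$. As in \cite{LY}, the total variation norm $\|\cdot\|$ is normalized so that mutually singular probabilities are at distance $2$.

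Let $Q^t(\x,\cdot)$ be the law of $\x_t$ restricted to the event that every clock has rung by time $t$. The first rings are independent, so its mass is
\[
F_t(\x)=\prod_{i=1}^m\big(1-e^{-tv_i}\big).
\]
Our approximating measure is $\pi_t=F_t\,\pi/Z_t$, where $Z_t=\pi(F_t)$.

\subsection{Statement of results}\

\medskip\noindent{\bf Proposition 1.} {\it Uniformly in $m\ge1$ and $t>0$,
\[
\|\pi_t-\pi\|=O(mt^{-2})\quad\text{and}\quad\|\pi_t-\pi\|=(4m-2)\,t^{-2}+O(m^{3/2}t^{-3}).
\]}

For $p\in\mathbb R$ and $1<a<\frac32$, let
\[
S_p=\sum_{i=1}^m(x^i)^p,\qquad U_a=y^{1-a}S_{-1/2},\qquad V_a=S_{-a}+U_a .
\]

\medskip\noindent{\bf Theorem 1 (Asymptotic form of the law).} {\it For $m\ge1$ and $1<a<\frac32$ there is $C=C(m,a)$ such that for all $\x\in\mathbf\Delta$ and $t>0$,
\[
\|P^t(\x,\cdot)-\pi_t\|\le C\,V_a(\x)\,t^{-2a}.
\]}

\noindent{\bf Theorem 2 (Exact speed of convergence).} {\it Fix $m\ge1$.

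{\rm(a)} For every $\x\in\mathbf\Delta$, $\ \lim_{t\to\infty}t^2\,\|P^t(\x,\cdot)-\pi\|=4m-2$.

{\rm(b)} Let $0<q\le1$. A probability $\mu$ on $\mathbf\Delta$ satisfies $\|\mu P^t-\pi\|=O(t^{-2q})$ if and only if $\mu(\min_{i\ge1}x^i<z)=O(z^q)$ as $z\to0$.}

\medskip
For general $\bar E$ the limit in (a) is $2m(2m-1)/\bar E$. In our main result, the constant depends on the initial state only through
\[
W(\x)=\frac1m\sum_{i=1}^m\frac1{x^i}+\frac1y\ \ge1 .
\]

\noindent{\bf Theorem 3 (Uniformity in the number of particles).} {\it There are absolute constants $\delta,A,C>0$ such that for all $m\ge1$, $\x\in\mathbf\Delta$ and $t>0$,
\[
\|Q^t(\x,\cdot)-F_t(\x)\,\pi_t\|\le C\,W(\x)^A\,m\,t^{-2-\delta}.
\]}

\noindent{\bf Theorem 4 (Mixing time and limit profile).} {\it {\rm(a)} There is an absolute constant $C$ such that for all $m$, $\x$ and $t\ge CW(\x)^C$, the distance $\|P^t(\x,\cdot)-\pi\|$ lies within a factor $C$ of
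\[
\min\Big\{1,\ \frac m{t^2}+\sum_{i=1}^me^{-t\sqrt{x^i}}\Big\}.
\]

{\rm(b)} Let $m\to\infty$ and $t=s\sqrt m$, with $s>0$ fixed. Suppose the states $\x=\x^{(m)}$ satisfy $W(\x)=m^{o(1)}$ and $F_t(\x)\to p$. Then
\[
\|P^t(\x,\cdot)-\pi\|\to2\,\E\big(1-p\,e^{2/s^2}Y_s\big)_+,\qquad Y_s=\prod_{k\ge1}\big(1-e^{-s\sqrt{z_k}}\big),
\]
where $\{z_k\}$ is a Poisson process of unit intensity on $(0,\infty)$.}

\medskip
If all initial energies are bounded below by a positive constant, then $p=1$, and the limit lies strictly between $0$ and $2$ for every $s$. Thus there is no cutoff. No upper bound on the initial energies is assumed. We have not optimized $\delta$ and $A$, and we do not claim that the dependence on $W$ is sharp.

\section{Construction of Lyapunov function}

\subsection{Preliminaries}
Let $T_{i,\omega}\x$ be obtained from $\x$ by replacing $(x^i,y)$ with $(x^i+y-\omega^2,\omega^2)$. The generator is $\cG=J-R$, where
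\[
J=\sum_iJ_i,\qquad J_ig(\x)=\int_0^{v_i}g(T_{i,\omega}\x)\,d\omega,\qquad R=S_{1/2}.
\]
By Jensen's inequality, $S_p\le m\le S_{-p}\le S_{-p'}$ for $0\le p\le1$ and $p'\ge p$.

Under $\pi$, given $s=x^i+y$ and the other coordinates, $\omega_0=\sqrt y$ is uniform on $(0,\sqrt s)$. A ring of clock $i$ sends it to $\omega$ at rate $\one\{\omega_0^2+\omega^2<s\}d\omega$. Hence each $J_i$ is symmetric in $L^2(\pi)$. The process is reversible, with Dirichlet form
\[
\cE(g)=\sum_i\pi(\gamma_i(g)),\qquad\gamma_i(g)(\x)=\frac12\int_0^{v_i}\big(g(T_{i,\omega}\x)-g(\x)\big)^2d\omega .
\]
Let $F^{(i)}_s$ be $F_s$ with the $i$th factor omitted. Direct differentiation gives
\[
r_s:=(\partial_s-\cG)F_s=\sum_iF_s^{(i)}J_i(e^{-sv_i})\ge0 .
\]
Consequently
\begin{equation}\label{duh}
F_t\,\pi=\int_0^t(r_s\pi)P^{t-s}\,ds,\qquad (F_s\pi)P^{t-s}\le F_t\,\pi\quad(s\le t).
\end{equation}

\begin{lem}\label{drift}
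For $0\le p<1$ and nonincreasing $g\ge0$,
\begin{equation}\label{cheb}
J_i\big[g(\sqrt y)S_{-p}\big]\le\frac{S_{-p}}{1-p}\int_0^{v_i}g(\omega)\,d\omega .
\end{equation}
For $1<a<\frac32$,
\[
\cG S_{-a}\le-S_{1/2-a}+\frac{U_a}{a-1},\qquad\cG U_a\le-RU_a+\frac{2m}{3-2a}S_{-1/2}.
\]
\end{lem}

\begin{proof}
A jump with $\omega=uv_i$ multiplies $S_{-p}$ by at most $(1-u)^{-p}$. This factor increases with $u$ while $g(uv_i)$ decreases, so \eqref{cheb} follows from Chebyshev's integral inequality. The choice $g(\omega)=\omega^{2-2a}$ gives the bound on $\cG U_a$. Finally,
\[
J_i\big[(x^i)^{-a}\big]\le v_i\int_0^1\big(y+(1-u)x^i\big)^{-a}du\le\frac{y^{1-a}}{(a-1)v_i}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem 1}
In this subsection constants depend on $m$ and $a$. We use the following case of \cite[Theorem 4.1]{H}, which is reproduced in \cite[Sect.~3.4]{LY}. Consider a c\`adl\`ag strong Markov Feller process and a continuous function $V\ge1$ with compact sublevel sets. Suppose that $\cG V\le C-cV^{1-1/r}$ for some $r>1$ and $c>0$, and that on each sublevel set $\sup_{\x,\z}\|P^T(\x,\cdot)-P^T(\z,\cdot)\|<2$ for some $T$. Then
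\[
\|P^t(\x,\cdot)-P^t(\z,\cdot)\|\le C'\big(V(\x)+V(\z)\big)(1+t)^{-r}.
\]
For our process, the condition on sublevel sets holds on every compact subset of $\mathbf\Delta$ by \cite[Proposition 3.1]{LY}.

Take $V=S_{-a}+KU_a$. If $y\le m/2$ then $R\ge\frac12$, and otherwise $U_a\le CS_{-1/2}$. For $K$ large, Lemma \ref{drift} and the inequality $a-\frac12>\frac12$ therefore give
\[
\cG V\le-S_{1/2-a}-U_a+CS_{-1/2}\le C-cV^{1-1/(2a)} .
\]
Fix $\x_*\in\mathbf\Delta$ and put $p_t=P^t(\x_*,\cdot)$. We obtain, for every $a\in(1,\frac32)$,
\begin{equation}\label{forget}
D_t(\x):=\|P^t(\x,\cdot)-p_t\|\le CV_a(\x)(1+t)^{-2a}.
\end{equation}
Since $JV_a(\x_*)<\infty$, also $\|\partial_tp_t\|\le C(1+t)^{-2a}$.

It remains to show that $\|F_t\pi-Z_tp_t\|\le Ct^{-2a}$ for $t\ge1$. By \eqref{duh},
\[
\|F_t\pi-Z_tp_t\|\le\int_0^t\pi(r_sD_{t-s})\,ds+\int_0^t\pi(r_s)\,\|p_{t-s}-p_t\|\,ds .
\]
We have $\pi(r_s)\le\sum_i\pi(v_ie^{-sv_i})\le C(1+s)^{-3}$. Moreover $\|p_{t-s}-p_t\|$ is at most $Cst^{-2a}$ for $s\le t/2$, and at most $C(1+t-s)^{1-2a}$ always. So the second integral is $O(t^{-2a})$.

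We split the first integral at $t/2$. Note that $y^{-q}\prod_j(x^j)^{-p_j}$ is $\pi$-integrable when $q<\frac12$ and all $p_j<1$.

\smallskip\noindent{\bf Early times.} By \eqref{forget}, it suffices to prove the finiteness of
\[
\int_0^\infty\pi(r_sV_a)\,ds=\sum_i\pi\Big(J_iV_a\int_0^\infty F_s^{(i)}e^{-sv_i}ds\Big).
\]
The inner integral is at most $1/v_i$, and at most $v_j/v_i^2$ for each $j\ne i$. Fix $q\in(a-1,\frac12)$. Using \eqref{cheb} and $(y+w)^{-a}\le y^{-q}w^{q-a}$, we bound the $i$th integrand by a constant times
\[
\sum_{j\ne i}v_j^{1-2a}v_i^{-1}+y^{-q}(x^i)^{q-a}+(x^i)^{1-a}S_{-1/2},
\]
which is integrable.

\smallskip\noindent{\bf Late times.} Choose $a'\in(1,\frac32)$ so that $b=(a'-1)/(2a')$ satisfies $4b\le3-2a$. By \eqref{forget} and $D_s\le2$,
\[
\int_0^\infty D_s\,ds\le CV_{a'}^{1/(2a')}\le Cy^{-b}S_{-1/2}.
\]
For $s\ge t/2$ we have $r_s\le\sum_iJ_i(e^{-tv_i/2})$. By symmetry of $J_i$ and the inequality $(y+w)^{-1/2}\le y^{b-1/2}w^{-b}$,
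\[
\int_{t/2}^t\pi(r_sD_{t-s})\,ds\le C\sum_i\pi\Big(e^{-tv_i/2}v_i^{1-4b}\Big[y^{b-1/2}+\sum_{j\ne i}v_j^{-1}\Big]\Big).
\]
The square bracket is integrable, and its conditional mean given $x^i$ is bounded for $x^i\le m/2$. So the right side is $O(t^{-3+4b})=O(t^{-2a})$. \qed

\section{Functional inequalities}

From now on, constants do not depend on $m$ unless we say so. We write $\Ent f=\E f\log f-\E f\log\E f$. Subscripts, as in $\E_{kl}$, $\Var_{kl}$, $\Ent_{kl}$, mean that we condition on all coordinates other than those listed.

\begin{thm}\label{fact}
Let $(p_0,\dots,p_n)$ have the Dirichlet law with parameters $\alpha_0=\frac12$ and $\alpha_1=\dots=\alpha_n=1$. For bounded $f\ge0$,
\[
\Ent f\le4\sum_{0\le k<l\le n}\E\big[(p_k+p_l)\Ent_{kl}f\big].
\]
The same holds with variances in place of entropies.
\end{thm}

\begin{proof}
Let $\partial_{kl}=\partial_k-\partial_l$ and $I_{kl}(f)=\E[p_kp_l(\partial_{kl}f)^2/f]$. We first show that
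\begin{equation}\label{lsi}
(\alpha_k+\alpha_l)\,\E[\Ent_{kl}f]\le\tfrac34I_{kl}(f).
\end{equation}
Beckner's inequality \cite{B} on $\mathbb S^2$, with normalized measure, states that if $g=\sum g_j$ is the expansion in spherical harmonics, then
\[
\Ent(g^2)\le2\sum_{j\ge1}\big(1+\tfrac12+\dots+\tfrac1j\big)\|g_j\|_2^2 .
\]
Since $\|\nabla g\|_2^2=\sum j(j+1)\|g_j\|_2^2$, the right side is at most $\|\nabla g\|_2^2$, and at most half of this if $g$ is even. Let $u$ be the height on $\mathbb S^2$. The ratio $p_k/(p_k+p_l)$ is distributed as $(1+u)/2$ if $k\ge1$, and as $u^2$ if $k=0$. Taking $g=\sqrt f$ gives $\E\Ent_{kl}f\le\frac14I_{kl}$ in the first case and $\E\Ent_{kl}f\le\frac12I_{kl}$ in the second. This proves \eqref{lsi}.

We now follow \cite{V}. Realize $p_k$ as the squared length of a block of $2\alpha_k$ coordinates of a uniform point of $\mathbb S^{2n}$. One quarter of the Laplacian acts on functions of $p$ as
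\[
\mathcal L=\sum_{k<l}\big(p_kp_l\,\partial_{kl}^2+(\alpha_kp_l-\alpha_lp_k)\partial_{kl}\big).
\]
It commutes with $\E_{kl}$, which is an average over rotations. Its carr\'e du champ $\Gamma(g)=\sum_{k<l}p_kp_l(\partial_{kl}g)^2$ is the variance of the numbers $\partial_kg$ under the weights $p_k$. Hence, with $w=p_k+p_l$,
\[
w\,\Gamma(g)\ge p_kp_l(\partial_{kl}g)^2,\qquad\mathcal Lw=\alpha_k+\alpha_l-(n+\tfrac12)w .
\]
By approximation we may take $f$ smooth and positive. Put $f_s=e^{s\mathcal L}f$ and $\rho_s=f_s/\E_{kl}f_s$. The chain rule gives $(\partial_s-\mathcal L)(f_s\log\rho_s)=-f_s\Gamma(\log\rho_s)$. Since $\partial_{kl}\E_{kl}f_s=0$, \eqref{lsi} yields
\[
-\frac d{ds}\E[w\Ent_{kl}f_s]=\E[wf_s\Gamma(\log\rho_s)]-\E[(\mathcal Lw)\Ent_{kl}f_s]\ge\tfrac14I_{kl}(f_s).
\]
Sum over $k<l$ and integrate over $s>0$, using $\sum I_{kl}(f_s)=-\frac d{ds}\Ent f_s$. The variance inequality follows by expanding around $f=1$.
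\end{proof}

For $0<\zeta\le\frac12$, call particle $i$ {\it $\zeta$-slow} if $x^i<\zeta^2$, and {\it $\zeta$-fast} otherwise. Let $\cF_\zeta$ be generated by the variables $\min\{x^i,\zeta^2\}$, $1\le i\le m$. Under $\pi(\cdot\,|\cF_\zeta)$, the tank energy and the excess energies $\xi^i=x^i-\zeta^2$ of the fast particles form a Dirichlet$(\frac12,1,\dots,1)$ vector multiplied by
\[
E'=m-\sum_i\min\{x^i,\zeta^2\}\in[m(1-\zeta^2),m].
\]

\begin{pro}\label{poin}
Let $\chi_i=\min\{1,\zeta^2/x^i\}$. For bounded $g$ and distinct $i,j\ge1$,
\begin{align}
\pi\big(\Var(g|\cF_\zeta)\big)&\le C\zeta^{-1}\sum_{k=1}^m\pi\big((1+x^k+y)\gamma_k(g)\big),\label{P1}\\
\pi(\Var_{0ij}g)&\le C\pi\big(\zeta^{-1}(\gamma_i(g)+\gamma_j(g))+(\chi_i+\chi_j)g^2\big).\label{P2}
\end{align}
\end{pro}

\begin{proof}
First condition on the particles involved being fast. Fix $s=y+\xi^i$ and the other coordinates. Every $\omega<\min\{\zeta,\sqrt s\}$ is an allowed jump, leading to the point of this fiber with $\sqrt y=\omega$. Hence
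\begin{equation}\label{two}
\min\{\zeta,\sqrt s\}\Var_{0i}g\le2\,\E_{0i}\gamma_i(g).
\end{equation}

Next consider a fiber $y+\xi^i+\xi^j=S$. Put $g_i=\E_{0ij}[g|\xi^i]$, define $g_j$ likewise, and let
\[
M=\E_{0ij}[(g-g_i)^2;\xi^i<S/2]+\E_{0ij}[(g-g_j)^2;\xi^j<S/2].
\]
The pair $(\xi^i,\xi^j)/S$ has density at least $\frac34$ on $(0,\frac12)^2$, and its marginal densities are at most $\frac32$. So the Lebesgue mean of $(g_i-g_j)^2$ over this square is at most $CM$. Therefore $g_i$ and $g_j$ are, on $(0,S/2)$, within $CM$ in mean square of a common constant. At every point of the fiber $\xi^i<S/2$ or $\xi^j<S/2$, so $\Var_{0ij}g\le CM$. Bounding $M$ by \eqref{two}, we get
\begin{equation}\label{three}
\min\{\zeta,\sqrt S\}\Var_{0ij}g\le C\,\E_{0ij}[\gamma_i(g)+\gamma_j(g)].
\end{equation}

Apply Theorem \ref{fact} under $\pi(\cdot\,|\cF_\zeta)$. For pairs $(0,i)$ use \eqref{two}. For pairs $(i,j)$ use $\E[(\xi^i+\xi^j)\Var_{ij}g]\le\E[S\Var_{0ij}g]$ and \eqref{three}. Since $S/\min\{\zeta,\sqrt S\}\le(1+S)/\zeta$ and $\sum_j\xi^j\le m$, this gives \eqref{P1}.

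For \eqref{P2}, work on an unconditioned fiber $y+x^i+x^j=S'$. If $S'<3\zeta^2$, then $\chi_i\ge\frac13$ and there is nothing to prove. Otherwise, let $G$ be the event that both particles are fast. It has probability $(1-2\zeta^2/S')^{3/2}\ge3^{-3/2}$, and its complement has probability at most $3\zeta^2/S'\le3\chi_i$. Also $\one_{G^c}\le\chi_i+\chi_j$. Let $c$ be the mean of $g$ on $G$, so that $c^2\le C\E_{0ij}g^2$. Now bound $(g-c)^2$ by \eqref{three} on $G$, and by $2g^2+2c^2$ on $G^c$.
\end{proof}

\section{Decay of entropy}

\subsection{Standing assumptions}
Let $\eta>0$ be a small absolute constant. Until the end of the proof of Theorem 3, we assume
\begin{equation}\label{stand}
t\ge t_0,\qquad m_0\le m\le t^{2+\eta},\qquad W(\x)\le t^\eta,
\end{equation}
where $t_0$ and $m_0$ are large in terms of $\eta$. In particular $x^i\ge t^{-2-2\eta}$ and $y\ge t^{-\eta}$. We write $X\lesssim Y$ if $X\le t^{C\eta}Y$ with $C$ {\it independent of $\eta$}. A quantity is {\it negligible} if it is $O(t^{-50})$. Set
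\[
\epsilon=t^{-5\eta},\qquad\theta=t^{-99/100},\qquad h=t^{-1000}.
\]

Let $e_0,\dots,e_m$ be the coordinate vectors. We start the process from $\x_0=\x+\sum_ih_i(e_i-e_0)$, where the $h_i$ are independent and uniform on $(0,h)$. Write $\mu_s=f_s\pi$ for its law at time $s$, and $H(s)=\Ent_\pi f_s$. The Lebesgue density of $\pi$ is at least $C^{-m}$. Hence $f_s\le(C/h)^m$ and $H(0)\le Cm\log t$.

For bounded $g\ge0$ we have the standard dissipation inequality
\begin{equation}\label{diss}
\Ent(P^sg)+4\int_0^s\cE(\sqrt{P^rg})\,dr\le\Ent g .
\end{equation}
The goal of this section is the following estimate.

\begin{thm}\label{entropy}
For $t^{3/4}\le T\le t$, we have $H(T)\lesssim mt/T^3$.
\end{thm}

\subsection{Regularity}

\begin{lem}\label{reg}
Let $s\le t$. Then $\|Q^s(\x_0,\cdot)-Q^s(\x,\cdot)\|$ is negligible, and for $0\le k<l\le m$ and $\lambda\ge1$,
\[
\mu_s(f_s>\lambda\,\E_{kl}f_s)\le t^{1002}\lambda^{-1/4}.
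\]
\end{lem}

\begin{proof}
Let $\z$ and $\z'=\z+b(e_k-e_0)$ be states, with $|b|<\frac14$. Code a path on $[0,s]$ by its number $n$ of rings, their times $s_r$, their labels $i_r$, and the tank energies $w_r$ they produce. The density of the path is
\[
\exp\Big(-\int_0^sR(\x_u)\,du\Big)\prod_{r=1}^n\frac{\one\{0<w_r<x^{i_r}_{s_r-}\}}{2\sqrt{w_r}} .
\]
Subtracting $b$ from every $w_r$ turns a path from $\z$ into its translate, which starts at $\z'$. Subtracting $b$ only before the first ring of clock $k$ gives a path from $\z'$ that agrees with the original from that ring on. Both maps preserve Lebesgue measure.

Except with probability $2mt|b|^{1/4}$, each $w_r$ is at distance at least $|b|^{1/2}$ from the ends of its allowed interval. The image path is then admissible, and the ratio of its density to the original one is at least $1-(n+s)|b|^{1/2}$. Since $\E n\le mt$, either map carries the path law from $\z$ to within $Cmt|b|^{1/4}$ of the path law from $\z'$.

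Using the second map $m$ times proves the first assertion. The first map, together with the form of $\mu_0$, shows that translation by $b(e_k-e_l)$ changes $\mu_s$ by at most $t^{1001}|b|^{1/4}$ in norm. (This is trivial if $|b|>h$.)

Let $p$ be the Lebesgue density of $\mu_s$, and let $\tilde p$ be the average of these translates over $0<b<4m/\lambda$. On a line in the direction $e_k-e_l$, the conditional density of $\pi$ is at least $1/(2m)$. So where $f_s>\lambda\E_{kl}f_s$, we have
\[
p>\frac\lambda{2m}\int_{\rm line}p\ \ge\ 2\tilde p .
\]
This set has $\mu_s$-measure at most $2\|p-\tilde p\|_1\le2t^{1001}(4m/\lambda)^{1/4}$.
\end{proof}

\subsection{Control of small and large energies}
Let $B$ be the set of states in which at least $m/2$ particles are $\epsilon$-slow, and let $\tau$ be its hitting time. Outside $B$ we have $R\ge\epsilon m/2$.

\begin{lem}\label{cond}
$\mathbb P(\tau\le t)\le t^{-200}$.
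\end{lem}

\begin{proof}
Construct the process from independent unit Poisson processes $\Pi_i$ on $(0,\infty)^2$. A point $(s,\omega)\in\Pi_i$ causes the jump $T_{i,\omega}$ if $\omega^2<x^i_{s-}$. Let $T=t^{2\eta}$, and let $I$ be the set of particles with energy below $t^{-2\eta}$ in $\x$. Then $|I|\le mt^{-\eta}\le m/4$.

A particle is $\epsilon$-slow after a ring only if the tank held less than $\epsilon^2$ just before. So $\tau\le T$ requires at least $m/4$ points in $(0,T)\times(0,\epsilon)$ altogether. This has probability at most $(4eT\epsilon)^{m/4}$.

For later times, let $\varphi(\z)=\mathbb P_\z(\tau\le t)$. Any $k<m$ particle energies have joint density at most $1$ under $\pi$, so $\pi(B)\le(2\epsilon)^m$. The stationary flux into $B$ is at most $m\pi(B)$. Hence $\pi(\varphi)\le(1+mt)(2\epsilon)^m$, and the Lebesgue integral of $\varphi$ is at most $t^4(C\epsilon)^m$.

Let $\Omega_K$ be the event that $K$ is the set of clocks that have not rung by time $T$. Except with probability $me^{-t^\eta}$, this set is contained in $I$. For $i\notin K$, let $(s_i,\omega_i)$ be the point causing the last ring of clock $i$ before $T$. We claim that
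\begin{equation}\label{mecke}
\E\Big[\varphi(\x_T)\prod_{i\notin K}2\omega_i\,;\ \Omega_K\Big]\le T^mh^{-|K|}\int\varphi .
\end{equation}
By Mecke's formula, we may compute the left side by adding the points $(s_i,\omega_i)$ to the Poisson processes and integrating against $\prod ds_i\,d(\omega_i^2)$, over the set where they are the last rings. On that set $x^i_T=(x^i+y)_{s_i-}-\omega_i^2$, and the first term involves only earlier points. For fixed times, the map $(\omega_i^2)\mapsto(x^i_T)$ is thus triangular and preserves Lebesgue measure. The coordinates in $K$ keep their initial density, which is at most $h^{-|K|}$. This proves \eqref{mecke}.

The smallest second coordinates of the $\Pi_i$ before time $T$ are independent exponential variables of rate $T$. Hence $\E[\prod(2\omega_i)^{-1/2};\Omega_K]\le(CT)^{m/2}$. By H\"older's inequality,
\[
\E[\varphi(\x_T);\Omega_K]\le\Big((CT^2)^mh^{-|K|}\int\varphi\Big)^{1/3}.
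\]
As $h^{-|I|}\le2^m$, the sum over $K\subset I$ is at most $(t^4(Ct^{-\eta})^m)^{1/3}$. The lemma follows for $m_0$ and $t_0$ large.
\end{proof}

\begin{lem}\label{mom}
{\rm(a)} $\E\int_0^{t\wedge\tau}S_{\eta-1}\,ds\lesssim mt$.

{\rm(b)} For $T\le t$,
\[
\E\int_0^{T\wedge\tau}\one_{y<\theta^2}\,ds\lesssim\theta T,\qquad\E\int_0^{t\wedge\tau}\one_{y<\theta^2}S_{-3/4}\,ds\lesssim m\theta t .
\]

{\rm(c)} The set $\{\max_{0\le k\le m}x^k>t^{11\eta}\}$ has measure at most $t^{-100}$ under $\pi$, and under $\mu_s$ for $\sqrt t\le s\le t$.
\end{lem}

\begin{proof}
(a) Let $a=\frac32-\eta$ and $V=S_{-a}+8U_a/(\epsilon m)$. Outside $B$, Lemma \ref{drift} and Young's inequality give
\[
\cG V\le-S_{\eta-1}+\frac8{\epsilon\eta}S_{-1/2}\le-\tfrac12S_{\eta-1}+t^{C\eta}m .
\]
Initially $S_{-a}\le t^{1+\eta}S_{-1}$, so $V(\x_0)\lesssim mt$. Apply Dynkin's inequality.

(b) Let $V=\one_{y<\theta^2}S_{-p}$ with $p\in\{0,\frac34\}$. Then $V(\x_0)=0$, and \eqref{cheb} gives $\cG V\le4m\theta S_{-p}-\frac12\epsilon mV$ outside $B$. Apply Dynkin's inequality and (a).

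(c) Let $V=S_p+2y^p$ with $p=\lceil200/\eta\rceil$. Since $\int_0^1((1-u^2)^p+2u^{2p})du\le\frac{14}{15}$, the binomial theorem gives
\[
\cG V\le-\tfrac1{15}S_{p+1/2}-Ry^p+2^p\sum_ix^i\big(y^{p-1}(x^i)^{1/2}+y(x^i)^{p-3/2}\big).
\]
By Young's inequality and $S_1\le m$, the last term is at most $\frac1{30}S_{p+1/2}+C_pmy^{p-1/2}$. Outside $B$ this yields $\cG V\le-\frac{\epsilon}{30}V+C_pm\epsilon^{1-2p}$. As $V\le2m^p$, we get $\E[V(\x_s);\tau>s]\le C_pm\epsilon^{-2p}$ for $s\ge\sqrt t$. Now use Markov's inequality and Lemma \ref{cond}. For $\pi$, use $\pi(x^k>z)\le e^{-z/2}$.
\end{proof}

We apply (a) and (b) below only to estimate integrands bounded by $t^{10}$. For these, the contribution of $\{\tau\le t\}$ is negligible.

The jump $T_{i,\omega}$ preserves $x^i+y$. By symmetry of $J_i$, for $g\ge0$ and $L>0$,
\[
\pi\big(\gamma_i(\sqrt g);\,x^i+y>L\big)\le\pi\big(v_ig;\,x^i+y>L\big).
\]
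So if $0\le g\le1+f_s$ with $\sqrt t\le s\le t$, and $t^{-1}\le\zeta\le\frac12$, then \eqref{P1} and (c) give
\begin{equation}\label{P3}
\pi\big(\Var(\sqrt g\,|\cF_\zeta)\big)\lesssim\zeta^{-1}\cE(\sqrt g)+t^{-50}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{entropy}]
Let $\sqrt t\le s\le t$ and $\lambda=t^{5000}$. Apply Theorem \ref{fact} to $f_s$, and use
\[
\rho\log\rho-\rho+1\le C(\log\lambda)(\sqrt\rho-1)^2+\one_{\rho>\lambda}\,\rho\log\rho
\]
with $\rho=f_s/\E_{kl}f_s$. The last term contributes negligibly by Lemma \ref{reg}. For the first, note that $\E_{kl}(\sqrt f-\sqrt{\E_{kl}f})^2\le2\Var_{kl}\sqrt f$. The fibers with $x^k+x^l>2t^{11\eta}$ contribute negligibly by Lemma \ref{mom}(c).

Each pair $\{k,l\}$ lies in a triple $\{0,i,j\}$; for $\{0,i\}$ take $j=i+1$ cyclically. So by \eqref{P2}, there is $L=t^{C\eta}$ such that for every $\zeta\le\frac12$,
\[
H(s)\le L\Big(\zeta^{-1}\cE(\sqrt{f_s})+\sum_i\mu_s(\chi_i)+t^{-50}\Big).
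\]
Take $\ell=Tt^{-\eta}$ and $\zeta=L/\ell\ge1/t$. Then $\sum\chi_i\le\zeta^{2-2\eta}S_{\eta-1}\lesssim\zeta^2S_{\eta-1}$. Average the inequality over $[s,s+\ell]\subset[T/2,T]$. By \eqref{diss} and Lemma \ref{mom}(a),
\[
H(s+\ell)\le\tfrac14H(s)+t^{C\eta}\,mt/T^3 .
\]
Iterate this $\lfloor t^\eta/2\rfloor$ times, starting from $H(T/2)\le Cm\log t$.
\end{proof}

\section{Law of the slow particles}

Define $\sigma(\x)\in((0,\theta^2)\cup\{*\})^m$ by $\sigma^i=x^i$ if $i$ is $\theta$-slow, and $\sigma^i=*$ otherwise. Let $\kappa=1-\frac1{2m}$. In the {\it reference process}, the coordinates are independent. Each jumps from $z$ to $*$ at rate $\sqrt z$, and from $*$ to $dz\subset(0,\theta^2)$ at rate $\kappa\sqrt z\,dz$. Let $\mathcal A$ be its generator, and let $\nu_s$ be its law at time $s$ when started from $\sigma(\x_0)$.

\begin{thm}\label{slow}
For $r\le t$, we have $\|\sigma_*\mu_r-\nu_r\|\lesssim mt^{-2-1/50}$.
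\end{thm}

\begin{proof}
Particle $i$ jumps to an energy in $dz$ at rate $k_i(z)dz$, where
\[
k_i(z)=\frac{\one\{y<z<x^i+y\}}{2\sqrt{x^i+y-z}},\qquad\int_0^{\theta^2}k_i(z)\,dz\le\one_{y<\theta^2}\min\Big\{\theta,\frac{\theta^2}{v_i}\Big\}.
\]
Let $|\phi|\le1$ and $\phi_s=e^{(r-s)\mathcal A}\phi$. Differentiating $\mu_s(\phi_s\circ\sigma)$ gives
\[
\mu_r(\phi\circ\sigma)-\nu_r(\phi)=\sum_i\int_0^r\!\!\int_0^{\theta^2}\mu_s\Big(\big(k_i(z)-\kappa\sqrt z\,\one_{x^i\ge\theta^2}\big)D_{i,z,s}\Big)\,dz\,ds .
\]
Here $D_{i,z,s}$ is the value of $\phi_s$ with $\sigma^i$ replaced by $z$, minus its value with $\sigma^i$ replaced by $*$. It is $\cF_\theta$-measurable and bounded by $2$.

We use a second threshold $\beta=t^{-1/10}$, and put $t_1=t\beta^{3/2}$. We split the right side into four parts and show that each is $\lesssim m\theta^3t\beta^{1/2}=mt^{-2-1/50}$.

\smallskip\noindent{\bf Part I: $\beta$-slow particles.} If $x^i<\beta^2$, the integral over $z$ is at most $2\beta^{1/2}(x^i)^{-3/4}(\theta^2\one_{y<\theta^2}+\theta^3)$. Apply Lemma \ref{mom}(a) and (b).

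\smallskip\noindent{\bf Part II: early times.} If $x^i\ge\beta^2$, the integral over $z$ is at most $2(\theta^2\beta^{-1}\one_{y<\theta^2}+\theta^3)$. By Lemma \ref{mom}(b), the times $s\le t_1$ contribute $\lesssim m\theta^3t_1/\beta$.

\smallskip
From here on $s\ge t_1$ and $i$ is $\beta$-fast. We use the notation $\xi^i,E'$ of Section 3 with $\zeta=\beta$, and a bar denotes $\pi(\cdot\,|\cF_\beta)$. Let $n$ be the number of $\beta$-fast particles. We discard the $\cF_\beta$-measurable set $\{n<m/2\}\subset B$, at negligible cost.

\smallskip\noindent{\bf Part III: replacing $\kappa\sqrt z$ by $\bar k_i(z)$.} Given $\cF_\beta$, the pair $(y,w)$ with $w=y+\xi^i$ has density
\[
c\,y^{-1/2}(1-w/E')^{n-2}\ \text{ on }\ 0<y<w<E',\qquad c=\frac{\Gamma(n+\frac12)\,(E')^{-3/2}}{\Gamma(\frac12)\Gamma(n-1)}\le C .
\]
Thus
\[
\bar k_i(z)=c\int_0^z\frac{dy}{\sqrt y}\int_y^{E'}\frac{(1-w/E')^{n-2}}{2\sqrt{w+\beta^2-z}}\,dw .
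\]
The inner integral differs from $\int_0^{E'}(1-w/E')^{n-2}dw/(2\sqrt w)$ by at most $\theta+\beta$. Evaluating this beta integral gives
\[
\bar k_i(z)=\sqrt z\Big(\frac{n-\frac12}{E'}+O(\beta)\Big)=\sqrt z\Big(\kappa+O\Big(\beta+\frac{m-n}m\Big)\Big).
\]
Since $m-n\le\beta^{3/2}S_{-3/4}$, the replacement costs $\lesssim m\theta^3t\beta$. The same density also gives
\begin{equation}\label{xi}
\pi\big(\one_{y<\theta^2}(\xi^i)^{-1/2}\,\big|\,\cF_\beta\big)\le C\theta .
\end{equation}

\smallskip\noindent{\bf Part IV: the term $k_i-\bar k_i$.} Put $b=\pi(\sqrt{f_s}\,|\cF_\beta)$ and $G=\sqrt{f_s}-b$. Let $Y=\{y<\theta^2,\ n\ge m/2\}$. As $k_i-\bar k_i$ has conditional mean zero, we may replace $f_s$ by $f_s-b^2$. Since $k_i\le\beta^{-1}\one_Y$ and $\bar k_i\le C\theta$, this part is at most
\begin{equation}\label{IV}
Cm\theta^3\int_{t_1}^t\Big(\frac{\pi(\one_Y|f_s-b^2|)}{\beta\theta}+\pi(|f_s-b^2|)\Big)ds .
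\end{equation}
By \eqref{diss}, Theorem \ref{entropy}, \eqref{P3} and $m\lesssim t^2$,
\begin{equation}\label{Gs}
\int_{t_1}^t\cE(\sqrt{f_s})\,ds\lesssim mt^{-2}\beta^{-9/2},\qquad\int_{t_1}^t\pi(G^2)\,ds\lesssim\beta^{-11/2}.
\end{equation}
Hence $\int_{t_1}^t\pi(|f_s-b^2|)ds\lesssim t^{1/2}\beta^{-11/4}$. On the rare set $Y$ we must gain a further factor $\theta$.

The jumps $T_{j,\omega}$ with $j$ fast and $\omega^2<\xi^j$ leave $b$ unchanged. Their total rate is $R'=\sum_{j\text{ fast}}\sqrt{\xi^j}$. For such a jump from $\z$ to $\z'$,
\[
G(\z)^2\le2\big(\sqrt{f_s(\z)}-\sqrt{f_s(\z')}\big)^2+2G(\z')^2 .
\]
Integrate over these jumps and over $\z\in Y$. The symmetry of $J$ and the bound $J\one_Y\le m\theta$ give
\[
\pi(\one_YR'G^2)\le4\,\cE(\sqrt{f_s})+2m\theta\,\pi(G^2).
\]
By \eqref{Gs}, the time integral of this is $\lesssim m\theta\beta^{-11/2}$.

Next, $R'\ge1$ on $Y$, and $R'\ge R-m\beta\ge\epsilon m/4$ outside $B$. So Lemma \ref{mom}(b) gives $\int_{t_1}^t\pi(\one_Yf_s/R')ds\lesssim\theta t/m$. Also $1/R'\le n^{-2}\sum_j(\xi^j)^{-1/2}$, so $\pi(\one_Yb^2/R')\le C\theta/m$ by \eqref{xi}. Since $|f_s-b^2|=|G|(\sqrt{f_s}+b)$, the Cauchy--Schwarz inequality yields
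\[
\int_{t_1}^t\pi(\one_Y|f_s-b^2|)\,ds\lesssim\theta\,t^{1/2}\beta^{-11/4}.
\]
Thus \eqref{IV} is $\lesssim m\theta^3t^{1/2}\beta^{-15/4}\le m\theta^3t\beta^{1/2}$.
\end{proof}

We now relate the reference process to $\pi_s$. For a measure $\nu$ on the range of $\sigma$, let $\hat\nu=\int\pi(\cdot\,|\sigma)\,\nu(d\sigma)$. This lift preserves total variation norms.

\begin{lem}\label{prod}
Let $\nu^*_s$ be the law of the reference process started from $(*,\dots,*)$. For $t/2\le s\le t$,
\[
\|\pi_s-\hat\nu^*_s\|\le Cm\theta^4,\qquad\log Z_s=-2\kappa ms^{-2}+O(m\theta^4).
\]
\end{lem}

\begin{proof}
Dropping from $F_s$ the factors of the $\theta$-fast particles causes a relative error of at most $me^{-s\theta}$, which is negligible. After this, $F_s\pi$ is the lift of its image under $\sigma$. Integrating out the fast particles shows that this image is $e^{-\kappa m\theta^2}\varrho\,\lambda^{\otimes m}$, where $\lambda=\delta_*+\kappa(1-e^{-s\sqrt z})dz$ and
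\[
\varrho=e^{\kappa m\theta^2}\Big(\frac{E'}m\Big)^{m-k-1/2}\prod_{l=0}^{k-1}\Big(1-\frac l{m-1/2}\Big).
\]
Here $k$ is the number of slow particles, and $E'$ is defined with $\zeta=\theta$. From $1-\theta^2\le E'/m\le1-(m-k)\theta^2/m$ we get
\[
1-k(k-1)/m-m\theta^4\le\varrho\le e^{2k\theta^2}.
\]
Let $\tilde\lambda$ be $\lambda$ normalized. Under $\tilde\lambda^{\otimes m}$, the variable $k$ is binomial with success probability at most $\theta^2$. So $|\varrho-1|$ has mean $O(m\theta^4)$. The mass of $\lambda$ is $1+\kappa\theta^2-2\kappa s^{-2}+O(\theta^4)$, which gives the formula for $Z_s$.

A reference coordinate started at $*$ is at $*$ with probability at least $1-\theta^2$ at all times. Its density at time $s$ is therefore $\kappa(1-e^{-s\sqrt z})(1+O(\theta^2))$, and its law is within $C\theta^4$ of $\tilde\lambda$.
\end{proof}

\section{Completing the proofs}

\begin{proof}[Proof of Proposition 1]
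Uniformly in $m$, we have $\pi(x^1<z)=\kappa z+O(z^2)$ and $\pi(x^1<z,x^2<z')\le Czz'$. Put $\varepsilon=m/t^2$, which we may assume small. By Bonferroni's inequalities, $1-Z_t=2\kappa\varepsilon+O(\varepsilon^2)$. Moreover
\[
\tfrac12Z_t\|\pi_t-\pi\|=(1-Z_t)-\pi\big(\min\{1-F_t,1-Z_t\}\big).
\]
The minimum is at most $(1-Z_t)^{1/2}\sum_ie^{-tv_i/2}$, whose mean is $O(\varepsilon^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
We take $\delta=\eta$ and $A=3/\eta$. The left side is at most $2$, so the theorem is trivial if $t<t_0$, if $m>t^{2+\eta}$, or if $W(\x)>t^\eta$. For $m<m_0$ it follows from Theorem 1 with $a=\frac54$, because then $V_a\le CW^2$ and $1-F_t\le CV_at^{-2a}$. So assume \eqref{stand}. Put $w=t^{1-1/300}$ and $d(s)=\|\mu_s-\pi\|$.

\smallskip\noindent{\bf Step 1.} {\it For every $s\in[t/2,t-w]$ there is $r\in[s,s+w]$ with}
\begin{equation}\label{step}
\|\mu_r-\hat\nu_r\|\lesssim t^{-1/300}D,\qquad D=d(s)+mt^{-2}.
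\end{equation}
The functions $g_\pm=(f_s-1)_\pm$ have mean $d(s)/2$ and satisfy $g_\pm\log g_\pm\le C(f_s\log f_s-f_s+1)$. By Theorem \ref{entropy},
\[
\Ent g_\pm\le CH(s)+CD\log t\lesssim D .
\]
By \eqref{diss}, there is $r\in[s,s+w]$ such that both functions $g=P^{r-s}g_\pm$ satisfy $\cE(\sqrt g)\lesssim D/w$. Both are at most $1+f_r$. So \eqref{P3} gives
\[
\pi\big(|g-\pi(g|\cF_\theta)|\big)\le4\,\pi(g)^{1/2}\,\pi\big(\Var(\sqrt g\,|\cF_\theta)\big)^{1/2}\lesssim D(w\theta)^{-1/2}=t^{-1/300}D .
\]
Their difference is $f_r-1$, so $\mu_r$ is within this distance of the lift of $\sigma_*\mu_r$. Theorem \ref{slow} now gives \eqref{step}.

\smallskip\noindent{\bf Step 2.} Let $r\in[t/2,t]$. Let $\nu'_r$ be the part of $\nu_r$ on which every initially slow coordinate has jumped. Up to a negligible error its mass is $F_r(\x)$, and $1-F_r(\x)\le Ct^{-2}S_{-1}(\x)\lesssim mt^{-2}$.

Given $\x_0$ and this event, the coordinates are still independent. Each initially slow one is at $*$ with probability at least $1-\theta^2$, and there are at most $\theta^2S_{-1}(\x)\lesssim m\theta^2$ of them. So by Lemma \ref{prod},
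\begin{equation}\label{nup}
\|\hat\nu'_r-F_r(\x)\pi_r\|\lesssim m\theta^4 .
\end{equation}
With Proposition 1, this gives $\|\hat\nu_r-\pi\|\lesssim mt^{-2}$. Since $d$ is nonincreasing, \eqref{step} implies, for $\eta$ small,
\[
d(s+w)\le t^{-1/400}d(s)+t^{C\eta}mt^{-2}.
\]
Iterating $800$ times from $s=t/2$ yields $d(t-w)\lesssim mt^{-2}$. One more use of \eqref{step} gives $r\in[t-w,t]$ with $\|\mu_r-\hat\nu_r\|\lesssim mt^{-2-1/300}$.

\smallskip\noindent{\bf Step 3.} Let $\mu'_r=\E\,Q^r(\x_0,\cdot)$. Let $N$ be the set of states in which some particle $i$ has energy in $[x^i,x^i+h]$. Both $\mu_r-\mu'_r$ and $\hat\nu_r-\hat\nu'_r$ are carried by $N$. A particle jumps into an interval of length $h$ at rate at most $\sqrt h$, so $\mu'_r(N)$ is negligible. The masses of $\mu_r'$ and $\hat\nu'_r$ also differ negligibly. Hence $\|\mu'_r-\hat\nu'_r\|\le2\|\mu_r-\hat\nu_r\|+O(t^{-50})$. By Lemma \ref{reg} and \eqref{nup},
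\[
\|Q^r(\x,\cdot)-F_r(\x)\pi_r\|\lesssim mt^{-2-1/300}.
\]

It remains to pass from $r$ to $t$. We have $Q^t(\x,\cdot)\ge Q^r(\x,\cdot)P^{t-r}$, and the masses differ by
\[
F_t(\x)-F_r(\x)\le w\sum_iv_ie^{-tv_i/2}\le Cwt^{-3}S_{-1}(\x)\lesssim mt^{-2-1/300}.
\]
By \eqref{duh} and Lemma \ref{prod},
\[
\|\pi_rP^{t-r}-\pi_t\|\le2(1-Z_r/Z_t)\le Cm(wt^{-3}+\theta^4).
\]
Altogether $\|Q^t(\x,\cdot)-F_t(\x)\pi_t\|\le t^{C\eta}mt^{-2-1/300}$. This is at most $mt^{-2-\eta}$ if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Part (a) follows from Theorem 1 and Proposition 1. In part (b), constants depend on $m$. Necessity follows from $\mu P^t(x^i<t^{-2})\ge e^{-1}\mu(x^i<t^{-2})$ and $\pi(x^i<t^{-2})\le Ct^{-2}$.

For sufficiency, let $d_t(\x)=\|P^t(\x,\cdot)-\pi\|$ and $v=\min_iv_i$. For $t\ge1$, Theorem 1 and Proposition 1 give $d_t\le C\psi_t$, where
\[
\psi_t=t^{-2}U_{5/4}+\sum_i\min\{1,(tv_i)^{-5/2}\}.
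\]
We claim that for $t\ge2$,
\begin{equation}\label{noy}
d_t(\x)\le C\min\{1,\ t^{-2}v^{-1}+(tv)^{-5/2}\}.
\end{equation}
This is immediate if $y\ge m/2$. Otherwise $R\ge\frac12$, and conditioning on the first jump gives $d_t\le2e^{-t/4}+CJ\psi_{t/2}$. By Lemma \ref{drift}, $JU_{5/4}\le C/v$. Also
\[
J_i\min\{1,(tv_i)^{-5/2}\}\le\frac1{v_i}\int_0^\infty\min\{1,(t^2z)^{-5/4}\}\,dz\le\frac C{t^2v}.
\]
This proves \eqref{noy}. If $\mu(v<u)=O(u^{2q})$ with $q\le1$, the right side of \eqref{noy} has $\mu$-mean $O(t^{-2q})$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
The measure $P^t(\x,\cdot)-Q^t(\x,\cdot)$ is singular with respect to $\pi$. So Theorem 3 gives
\begin{equation}\label{formula}
\|P^t(\x,\cdot)-\pi\|=2\int\Big(1-\frac{F_t(\x)F_t(\z)}{Z_t}\Big)_+\pi(d\z)+O\big(W(\x)^Amt^{-2-\delta}\big).
\end{equation}

(a) For $t\ge CW(\x)^C$, the error is at most $m/(2t^2)$. The main term lies between $\|\pi_t-\pi\|$ and $\|\pi_t-\pi\|+2\sum_ie^{-tv_i}$. Proposition 1 then gives the upper bound. It also gives the lower bound $m/t^2$ when $m/t^2$ is below a small constant, and hence a constant lower bound for smaller $t$, by monotonicity. Finally, by singularity, the distance is at least $2(1-F_t(\x))\ge\min\{1,\sum_ie^{-tv_i}\}$.

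(b) Under $\pi$ we may write $x^i=mg_i/G$, where $g_1,\dots,g_m$ are independent unit exponential variables and $G/m\to1$ in probability. For each $k\ge1$,
\[
\E\prod_{i=1}^m\big(1-e^{-s\sqrt{mg_i}}\big)^k\to\exp\Big(-\int_0^\infty\big(1-(1-e^{-s\sqrt z})^k\big)dz\Big)=\E Y_s^k .
\]
The product is monotone in $s$ and the limit is continuous in $s$, so the factor $m/G$ does not affect it. Hence the law of $F_t$ under $\pi$ converges to that of $Y_s$, and $Z_t\to\E Y_s=e^{-2/s^2}$. The error in \eqref{formula} tends to zero, and the assertion follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} K. Aoki and F. Golse, {\it On the speed of approach to equilibrium for a collisionless gas}, arXiv:1009.3004.
\bibitem{B} W. Beckner, {\it Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$}, Proc. Natl. Acad. Sci. USA 89 (1992), 4816--4819.
\bibitem{BF} A. Bernou and N. Fournier, {\it A coupling approach for the convergence to equilibrium for a collisionless gas}, arXiv:1910.02739.
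\bibitem{CCL} E. Carlen, M. Carvalho and M. Loss, {\it Spectral gap for the Kac model with hard sphere collisions}, J. Funct. Anal. 266 (2014).
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, {\it Nonlinear diffusion limit for a system with nearest neighbor interactions}, Comm. Math. Phys. 118 (1988).
\bibitem{H} M. Hairer, {\it Convergence of Markov processes}, lecture notes, 2010.
\bibitem{JM} V. Jain and C. Mizgerd, {\it Total variation cutoff for Kac's walk on the sphere}, arXiv:2607.13401.
\bibitem{Li} Y. Li, {\it On the polynomial convergence rate to nonequilibrium steady states}, arXiv:1607.08492.
\bibitem{LY} Y. Li and L.-S. Young, {\it Polynomial convergence to equilibrium for a system of interacting particles}, Ann. Appl. Probab. 27 (2017), 65--90. Numbering as in arXiv:1601.00717.
\bibitem{STY} J. Salez, K. Tikhomirov and P. Youssef, {\it Upgrading MLSI to LSI for reversible Markov chains}, J. Funct. Anal. 285 (2023).
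\bibitem{Sar} O. Sarig, {\it Subexponential decay of correlations}, Invent. Math. 150 (2002).
\bibitem{Sas} M. Sasada, {\it Spectral gap for stochastic energy exchange model with nonuniformly positive rate function}, Ann. Probab. 43 (2015).
\bibitem{V} C. Villani, {\it Cercignani's conjecture is sometimes true and always almost true}, Comm. Math. Phys. 234 (2003).
\end{thebibliography}

\end{document}
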